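\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\idealin}{\mathrel{\triangleleft}}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Id}{\mathrm{id}}
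\newcommand*{\Qu}{\mathcal Q}
\newcommand*{\Sl}{\mathcal C}
\newcommand*{\cmp}[1]{\overline{#1}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\bra}[1]{\langle#1\rvert}
\newcommand*{\ket}[1]{\lvert#1\rangle}

\begin{document}
\title{Cocycle deformations and noncommutative coarse equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Banerjee and Meyer showed that Rieffel deformation along an Abelian
  group of translations preserves a noncommutative coarse space up to
  coarse equivalence.  We prove this for all locally compact quantum
  groups and all measurable dual cocycles whose twisted quantum group
  is semi-regular.  For second countable amenable groups, this
  hypothesis is also necessary.  Thus deformation along an adelic
  \(ax+b\)-group can change the corona algebra.  We also answer their
  question about noncommutative coarse maps between proper metric
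  spaces.  Such a map need not come from an ordinary coarse map, and
  we characterise the spaces where this happens.  A noncommutative
  coarse equivalence, however, always comes from an ordinary one.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let a group~\(G\) act on a metric space~\(X\) so that each group
element moves points by a bounded amount.  A \(2\)-cocycle on the dual
of~\(G\) deforms \(\Cont_0(X)\) into a noncommutative algebra.  The new
product is assembled from translates of the two factors.  So it should
hardly differ from the old one on functions that vary slowly, and a
distant observer should not notice the deformation.  Is this true?

Banerjee and Meyer~\cite{BM} make the question precise.  They encode
the large-scale geometry of a \(\Cst\)-algebra~\(A\) in a
compactification \(A\idealin\cmp A\).  Their coarse maps are completely
positive maps that become multiplicative on the corona algebra
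\(\partial A=\cmp A/A\).  A group acts \emph{by translations} if it
acts trivially on~\(\partial A\).  The main theorem of~\cite{BM} says
that deformation along such an action is a coarse equivalence if the
group is Abelian and the cocycle is continuous.  Its proof rests on
Kasprzak's picture of Rieffel deformation~\cite{Kasprzak} and on the
exactness of the deformation functor.

The deformation itself exists much more generally.  Neshveyev and
Tuset~\cite{NT} define~\(A_\Omega\) for any action of a locally compact
quantum group~\(G\) and any measurable unitary \(2\)-cocycle~\(\Omega\)
on its dual.  The cocycle also twists~\(G\) into another locally
compact quantum group~\(G_\Omega\), by a theorem of De
Commer~\cite{DC}.  We are going to prove that
\emph{\(A_\Omega\idealin\cmp A_\Omega\) is a noncommutative coarse
space that is coarsely equivalent to \(A\idealin\cmp A\)
whenever~\(G\) acts by translations and~\(G_\Omega\) is semi-regular}
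(Theorem~\ref{the:main}).  Nothing else is assumed about \(G\),
\(\Omega\) or~\(A\).  If~\(G\) is Abelian, then \(G_\Omega=G\), and the
hypothesis always holds.

Can the remaining hypothesis be removed?  It cannot.  For a second
countable amenable group, \emph{the conclusion holds for all actions by
translations if and only if~\(G_\Omega\) is semi-regular}
(Theorem~\ref{the:amenable}).  The \(ax+b\)-group of a suitable ring of
adeles has a cocycle for which~\(G_\Omega\) is not semi-regular.  There
we get a noncommutative coarse space whose deformation has a different
corona algebra.  So the question above has a negative answer in
general, already for solvable groups.

Both results come from one property of quantisation maps, which we call
locality.  It says that their Stinespring projections asymptotically
commute with almost invariant elements.  For any second countable
quantum group, locality is necessary and sufficient for the
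quantisation maps to be mutually close coarse equivalences for all
actions by translations (Theorems \ref{the:local}
and~\ref{the:local_converse}).  Compressions of slowly oscillating
functions are already used in \cite[Section~4]{BM}, and commutators
with such functions describe Roe algebras in the work of \v{S}pakula
and Tikuisis~\cite{ST}.

How much does a noncommutative coarse equivalence tell us?  It is left
open in \cite[Section~6]{BM} whether every noncommutative coarse map
between proper metric spaces is close to an ordinary one.  We show that
averaging over expander graphs gives a counterexample.  In fact, there
is a counterexample with target space~\(Y\) exactly when~\(Y\) carries
probability measures that spread out and still exhibit concentration of
measure (Theorem~\ref{the:full}).  For spaces of bounded geometry,
these are the ghostly measured asymptotic expanders that Li,
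\v{S}pakula and Zhang~\cite{LSZ} study in connection with Roe algebras.
Nevertheless, \emph{every noncommutative coarse equivalence between
proper metric spaces is close to an ordinary coarse equivalence}
(Theorem~\ref{the:rigid}).  Hence a deformation as in our main theorem
remembers the classical space up to ordinary coarse equivalence.

The closest earlier rigidity result is due to Vignati~\cite{Vignati}.
Under the axioms \(\mathsf{OCA}\) and \(\mathsf{MA}_{\aleph_1}\), he
recovers a uniformly locally finite metric space up to coarse
equivalence from its Higson corona alone.  This fails under the
Continuum Hypothesis~\cite{Protasov}.  Our theorem assumes that the
isomorphism of corona algebras lifts to a noncommutative coarse map.
In return, it needs neither extra axioms nor bounded geometry.

\section{Quantum groups acting by translations}
\label{sec:translations}

We begin with the definitions from~\cite{BM}.  A \emph{noncommutative
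coarse space} \(A\idealin\cmp A\) consists of a \(\Cst\)-algebra~\(A\)
and a unital \(\Cst\)-subalgebra \(\cmp A\subseteq\Mult(A)\) with
\(A\subseteq\cmp A\).  Let \(\partial A\defeq\cmp A/A\).  A
\emph{noncommutative coarse map} from \(A\idealin\cmp A\) to
\(B\idealin\cmp B\) is a unital, completely positive map
\(\varphi\colon\Mult(A)\to\Mult(B)\) that is strictly continuous on
bounded sets, satisfies \(\varphi(A)\subseteq B\) and
\(\varphi(\cmp A)\subseteq\cmp B\), and induces a \(^*\)-homomorphism
\(\partial\varphi\colon\partial A\to\partial B\).  Such a map is the
canonical extension of the nondegenerate completely positive
map~\(\varphi|_A\), so this agrees with \cite[Section~5]{BM}.  Two such
maps are \emph{close} if they induce the same map on~\(\partial A\).  A
\emph{coarse equivalence} is a noncommutative coarse map that is
invertible up to closeness.

Square brackets around a set denote its closed linear span.  Let~\(G\)
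be a locally compact quantum group with comultiplication~\(\Delta\).
We follow the conventions of~\cite{NT}.  A \emph{\(G\)-\(\Cst\)-algebra}
is a \(\Cst\)-algebra~\(A\) with an injective, nondegenerate
\(^*\)-homomorphism \(\alpha\colon A\to\Mult(\Cont_0(G)\otimes A)\)
such that
\[
(\Delta\otimes\Id)\alpha=(\Id\otimes\alpha)\alpha,\qquad
[(\Cont_0(G)\otimes1)\alpha(A)]=\Cont_0(G)\otimes A.
\]
For \(a\in\Mult(A)\), let \(D(a)\defeq\alpha(a)-1\otimes a\).  Then
\begin{equation}
  \label{eq:Leibniz}
  D(ab)=D(a)\alpha(b)+(1\otimes a)D(b).
\end{equation}

\begin{definition}
  \label{def:translations}
  We say that~\(G\) acts on \(A\idealin\cmp A\) \emph{by translations}
  if~\(A\) is a \(G\)-\(\Cst\)-algebra and
  \((f\otimes1)D(a)\in\Cont_0(G)\otimes A\) for all \(f\in\Cont_0(G)\),
  \(a\in\cmp A\).
\end{definition}

Then \([(\Cont_0(G)\otimes1)\alpha(\cmp A)]=\Cont_0(G)\otimes\cmp A\).
So~\(\cmp A\) is a \(G\)-\(\Cst\)-algebra as well.
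By~\eqref{eq:Leibniz}, it suffices to check the condition on a
self-adjoint set of generators of~\(\cmp A\).  If~\(G\) is a group,
then \(\alpha(a)(g)=\alpha_{g^{-1}}(a)\), and the condition asks for
\(g\mapsto\alpha_g(a)-a\) to be a continuous map into~\(A\).  The
continuity is automatic by~\cite{Brown}.  So we recover the notion used
in~\cite{BM}.

\begin{definition}
  A bounded net~\((a_i)\) in~\(\Mult(A)\) is \emph{almost invariant} if
  \(\norm{(f\otimes1)D(a_i)}\to0\) and
  \(\norm{(f\otimes1)D(a_i^*)}\to0\) for all \(f\in\Cont_0(G)\).
\end{definition}

The first statement in the next lemma is well known,
compare~\cite{BS89}.

\begin{lemma}
  \label{lem:approximate_unit}
  Any \(G\)-\(\Cst\)-algebra~\(A\) contains an almost invariant
  net~\((u_i)\) of positive contractions that converges strictly
  to~\(1\).  If~\(G\) acts on \(A\idealin\cmp A\) by translations and
  \(b\in\cmp A\), then the net \(b(1-u_i)\) is almost invariant.
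\end{lemma}

\begin{proof}
  Let~\((e_j)\) be an approximate unit for~\(A\) and let
  \(f\in\Cont_0(G)\).  The bounded net \((f\otimes1)D(e_j)\) lies in
  \(\Cont_0(G)\otimes A\) and converges strictly to~\(0\).  So it
  converges weakly to~\(0\).  Given \(f_1,\dotsc,f_n\) and~\(j_0\), the
  Hahn--Banach Theorem therefore yields convex combinations~\(u\) of
  the~\(e_j\) with \(j\ge j_0\) for which
  \(\max_k\norm{(f_k\otimes1)D(u)}\) is as small as we like.  These
  form the net~\((u_i)\).  Equation~\eqref{eq:Leibniz} gives
  \begin{align*}
    (f\otimes1)D(b(1-u_i))
    &=(f\otimes1)D(b)\alpha(1-u_i)-(1\otimes b)(f\otimes1)D(u_i),\\
    (f\otimes1)D((1-u_i)b^*)
    &=(1\otimes(1-u_i))(f\otimes1)D(b^*)-(f\otimes1)D(u_i)\alpha(b^*).
  \end{align*}
  All four terms go to~\(0\) because \((f\otimes1)D(b)\) and
  \((f\otimes1)D(b^*)\) lie in \(\Cont_0(G)\otimes A\).
\end{proof}

\section{Coarse equivalences from local quantisations}
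\label{sec:local}

The cocycle plays no role in this section.  We only use a family of
completely positive maps on~\(L^\infty(G)\), given in Stinespring form.

\begin{definition}
  A \emph{quantisation} \(\Qu=(\pi,\mathcal W)\) of~\(G\) consists of a
  normal, unital representation
  \(\pi\colon L^\infty(G)\to\Bound(\mathcal L)\) and a nonempty
  set~\(\mathcal W\) of isometries from a Hilbert space
  \(\mathcal H\neq0\) to~\(\mathcal L\).
\end{definition}

Let~\(A\) be a \(G\)-\(\Cst\)-algebra.  We let Hilbert space operators
act on the Hilbert \(A\)-modules \(\mathcal L\otimes A\) and
\(\mathcal H\otimes A\) without changing notation.  For
\(a\in\Mult(A)\) and \(w\in\mathcal W\), define
\[
\tilde\alpha(a)\defeq(\pi\otimes\Id)\alpha(a)
\in\Bound(\mathcal L\otimes A),\qquad
\varphi_w(a)\defeq w^*\tilde\alpha(a)w\in\Bound(\mathcal H\otimes A).
\]
The \emph{quantisation maps}~\(\varphi_w\) are unital and completely
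positive.  Let~\(A_\Qu\) be the \(\Cst\)-algebra generated
by~\(\varphi_w(A)\) for all \(w\in\mathcal W\).  Given a
compactification~\(\cmp A\), let~\(\cmp A_\Qu\) be generated by all
\(\varphi_w(\cmp A)\).  To go back, we fix a unit vector
\(\zeta\in\mathcal H\) and use the unital, completely positive map
\[
\psi\colon\Bound(\mathcal H\otimes A)\to\Mult(A),\qquad
x\mapsto(\bra\zeta\otimes1)\,x\,(\ket\zeta\otimes1).
\]

\begin{lemma}
  \label{lem:back}
  The algebra~\(A_\Qu\) acts nondegenerately on \(\mathcal H\otimes A\),
  and \(\psi(A_\Qu)\subseteq A\).  If~\(G\) acts on \(A\idealin\cmp A\)
  by translations, then \(\psi\varphi_w(a)-a\in A\) for all
  \(a\in\cmp A\), \(w\in\mathcal W\).
\end{lemma}

\begin{proof}
  The first claim holds because \(\varphi_w(u_i)\to1\) pointwise on
  \(\mathcal H\otimes A\).  Since~\(\pi\) is normal and unital, it is
  nondegenerate on~\(\Cont_0(G)\).  Hence
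  \(\Comp(\mathcal L)\tilde\alpha(A)\subseteq\Comp(\mathcal L)\otimes A\).
  This implies
  \(\Comp(\mathcal H)\varphi_w(A)\subseteq\Comp(\mathcal H)\otimes A\),
  and then
  \(\Comp(\mathcal H)A_\Qu\subseteq\Comp(\mathcal H)\otimes A\).  So
  \(\psi(A_\Qu)\subseteq A\).  Finally, \(\psi\varphi_w(a)-a\) is the
  compression of \((\pi\otimes\Id)D(a)\) by the vector~\(w\zeta\).
  This vector is a limit of vectors \(\pi(f)w\zeta\) with
  \(f\in\Cont_0(G)\).  So the compression lies in~\(A\) by
  Definition~\ref{def:translations}.
\end{proof}

Thus \(\Mult(A_\Qu)\) is the idealiser of~\(A_\Qu\) in
\(\Bound(\mathcal H\otimes A)\), and
\(\psi\colon\Mult(A_\Qu)\to\Mult(A)\) is strictly continuous on bounded
sets.

\begin{definition}
  An operator \(r\in\Bound(\mathcal L)\) is \emph{local} if
  \(\norm{r\tilde\alpha(a_i)-\tilde\alpha(a_i)r}\to0\) for every
  \(G\)-\(\Cst\)-algebra~\(A\) and every almost invariant net~\((a_i)\)
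  in~\(\Mult(A)\).  The quantisation is \emph{local} if~\(wv^*\) is
  local for all \(v,w\in\mathcal W\).
\end{definition}

The local operators form a \(\Cst\)-algebra.

\begin{theorem}
  \label{the:local}
  Let~\(\Qu\) be a local quantisation of~\(G\) and let~\(G\) act on
  \(A\idealin\cmp A\) by translations.  Then
  \(A_\Qu\idealin\cmp A_\Qu\) is a noncommutative coarse space.  The
  maps~\(\varphi_w\) are mutually close coarse equivalences from
  \(A\idealin\cmp A\) to \(A_\Qu\idealin\cmp A_\Qu\), with
  inverse~\(\psi\) up to closeness.
\end{theorem}

\begin{proof}
  Let \(v,w\in\mathcal W\).  For \(a,b\in\Mult(A)\), we compute
  \begin{equation}
    \label{eq:defect}
    \varphi_w(a)\varphi_v(b)-\varphi_w(ab)
    =w^*\tilde\alpha(a)
    \bigl(wv^*\tilde\alpha(b)-\tilde\alpha(b)wv^*\bigr)v.
  \end{equation}
  By locality, this goes to~\(0\) in norm when~\(b\) runs through an
  almost invariant net.  We use this twice, with~\((u_i)\) as in
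  Lemma~\ref{lem:approximate_unit}.

  First take \(a\in A\) and the net \(1-u_i\).  Since \(a(1-u_i)\to0\),
  we get \(\varphi_w(a)\varphi_v(1-u_i)\to0\).  So
  \(c\,\varphi_v(1-u_i)\to0\) for all \(c\in A_\Qu\).  For
  \(x\in\Mult(A)\) and \(c\in A_\Qu\), the Schwarz inequality gives
  \[
  \norm{\varphi_v(x)c-\varphi_v(xu_i)c}^2
  \le\norm{x}^2\,\norm{c^*\varphi_v(1-u_i)c}\longrightarrow0.
  \]
  The maps \(x\mapsto\varphi_v(xu_i)c\) take values in~\(A_\Qu\) and
  are continuous from the strict to the norm topology.  They converge
  to \(x\mapsto\varphi_v(x)c\) uniformly on bounded sets.  Taking
  adjoints as well, we see that~\(\varphi_v\) maps \(\Mult(A)\) to
  \(\Mult(A_\Qu)\) and is strictly continuous on bounded sets.  In
  particular, \(\cmp A_\Qu\) is a unital \(\Cst\)-subalgebra of
  \(\Mult(A_\Qu)\) that contains~\(A_\Qu\).

  Secondly, take \(a,b\in\cmp A\) and the net \(b(1-u_i)\).
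  Now~\eqref{eq:defect} shows that
  \[
  \varphi_w(a)\varphi_v(b)-\varphi_w(ab)
  =\lim_i\bigl(\varphi_w(a)\varphi_v(bu_i)-\varphi_w(abu_i)\bigr)
  \]
  in norm.  The right hand side lies in~\(A_\Qu\) by the first step.
  The case \(v=w\) says that~\(\partial\varphi_w\) is a
  \(^*\)-homomorphism.  The case \(a=1\) says that it does not depend
  on~\(w\).  So its image contains the generators of
  \(\cmp A_\Qu/A_\Qu\), that is,
  \(\cmp A_\Qu=A_\Qu+\varphi_w(\cmp A)\).  By Lemma~\ref{lem:back},
  \(\psi\) maps \(\cmp A_\Qu\) to~\(\cmp A\) and induces a left inverse
  of the surjection~\(\partial\varphi_w\).  Hence \(\partial\varphi_w\)
  and~\(\partial\psi\) are \(^*\)-isomorphisms inverse to each other.
\end{proof}

\begin{example}
  Let~\(G\) be a unimodular group and let~\(\pi\) be the multiplication
  representation on~\(L^2(G)\).  The left regular
  representation~\(\lambda\) satisfies
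  \(\norm{\lambda_t\tilde\alpha(a)-\tilde\alpha(a)\lambda_t}
  =\norm{\alpha_t(a)-a}\).  So left convolutions by \(L^1\)-functions
  are local.  Let~\(\sigma\) be a unitary representation
  on~\(\mathcal H\) with a vector~\(\xi\) such that
  \((w\eta)(g)\defeq\langle\xi,\sigma_g\eta\rangle\) defines an
  isometry \(w\colon\mathcal H\to L^2(G)\).  Then~\(ww^*\) is left
  convolution by~\(w\xi\).  So Theorem~\ref{the:local} covers the
  Berezin--Toeplitz quantisation \((\pi,\{w\})\) if this matrix
  coefficient is integrable.
\end{example}

For the converse, we turn almost invariant sequences into
compactifications.

\begin{lemma}
  \label{lem:test}
  Let~\(\Qu\) be any quantisation of~\(G\) and let \(a=(a_n)\) be an
  almost invariant sequence in a \(G\)-\(\Cst\)-algebra~\(E\).  Let
  \(A\defeq\Cont_0(\N,E)\) and let~\(\cmp A\) be generated by \(A\),
  \(1\) and~\(a\).  Then~\(G\) acts on \(A\idealin\cmp A\) by
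  translations, \(A_\Qu=\Cont_0(\N,E_\Qu)\), and
  \(A_\Qu\idealin\cmp A_\Qu\) is a noncommutative coarse space.
  If~\(\varphi_w\) induces a \(^*\)-homomorphism between the corona
  algebras, then
  \[
  \norm{\tilde\alpha(a_n)w-w\varphi_w(a_n)}\to0,\qquad
  \norm{w^*\tilde\alpha(a_n)-\varphi_w(a_n)w^*}\to0.
  \]
\end{lemma}

\begin{proof}
  Both \((f\otimes1)D(a_n)\) and \((f\otimes1)D(a_n^*)\) are null
  sequences in \(\Cont_0(G)\otimes E\).  So the action is by
  translations.  The quantisation maps act entrywise.  Thus
  \(A_\Qu=\Cont_0(\N,E_\Qu)\) and
  \(\cmp A_\Qu\subseteq\CC1+\ell^\infty(\N,E_\Qu)\subseteq\Mult(A_\Qu)\).
  The \(n\)th entry of \(\varphi_w(a^*a)-\varphi_w(a)^*\varphi_w(a)\)
  is~\(y_n^*y_n\) with \(y_n\defeq\tilde\alpha(a_n)w-w\varphi_w(a_n)\).
  This gives the first limit.  Replacing \(a\) by~\(a^*\) gives the
  second.
\end{proof}

\begin{theorem}
  \label{the:local_converse}
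  Let \(\Cont_0(G)\) be separable.  A quantisation of~\(G\) is local if
  the conclusion of Theorem~\textup{\ref{the:local}} holds for all
  actions by translations.
\end{theorem}

\begin{proof}
  Let \(r\defeq wv^*\) with \(v,w\in\mathcal W\).  In the situation of
  Lemma~\ref{lem:test}, closeness gives
  \(\varphi_w(a_n)-\varphi_v(a_n)\to0\).  So the lemma shows that
  \(r\tilde\alpha(a_n)-\tilde\alpha(a_n)r\to0\).

  Suppose that~\(r\) is not local.  Then there are \(\varepsilon>0\)
  and an almost invariant net~\((b_j)\) in some \(\Mult(E)\) with
  \(\norm{r\tilde\alpha(b_j)-\tilde\alpha(b_j)r}>\varepsilon\) for
  all~\(j\).  We may replace it by a sequence~\((b_n)\) because
  \(\Cont_0(G)\) is separable.  Let~\((u_i)\) be as in
  Lemma~\ref{lem:approximate_unit} for~\(E\).  Since \(b_nu_i\to b_n\)
  strictly, the same inequality holds for
  \(a_n\defeq b_nu_{i(n)}\in E\) if~\(i(n)\) is large.
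  By~\eqref{eq:Leibniz}, we may also arrange that~\((a_n)\) is almost
  invariant.  This contradicts the first paragraph.
\end{proof}

\section{Cocycle deformation of coarse structures}
\label{sec:cocycle}

We recall what we need from \cite[Sections 1--3]{NT}.  Let
\(H\defeq L^2(G)\) and \(\Comp\defeq\Comp(H)\).  Let \(J\)
and~\(\hat J\) be the modular conjugations of the left Haar weights of
\(G\) and~\(\hat G\).  The multiplicative unitary
\(\hat W\in L^\infty(\hat G)\mathbin{\bar\otimes}L^\infty(G)\)
of~\(\hat G\) satisfies
\begin{gather}
  \label{eq:W1}
  \hat\Delta(y)=\hat W^*(1\otimes y)\hat W,\qquad
  (\hat\Delta\otimes\Id)(\hat W)=\hat W_{13}\hat W_{23},\\
  \label{eq:W2}
  \hat W(x\otimes1)\hat W^*=\Delta(x)_{21},\qquad
  (J\otimes\hat J)\hat W(J\otimes\hat J)=\hat W^*
\end{gather}
for \(x\in L^\infty(G)\), \(y\in L^\infty(\hat G)\).  A \emph{dual
cocycle} on~\(G\) is a unitary
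\(\Omega\in L^\infty(\hat G)\mathbin{\bar\otimes}L^\infty(\hat G)\)
with
\((\Omega\otimes1)(\hat\Delta\otimes\Id)(\Omega)
=(1\otimes\Omega)(\Id\otimes\hat\Delta)(\Omega)\).  In terms of
\(\Gamma\defeq\hat W\Omega^*\), this identity becomes
\begin{equation}
  \label{eq:pentagon}
  \Gamma_{23}\Gamma_{12}=\hat W_{12}\Gamma_{13}\Gamma_{23},
\end{equation}
see \cite[Section~2.1]{NT}.  De Commer~\cite{DC} proves that
\(L^\infty(\hat G)\) with the comultiplication
\(\hat\Delta_\Omega\defeq\Omega\hat\Delta(\cdot)\Omega^*\) is a locally
compact quantum group~\(\hat G_\Omega\).  Its dual is~\(G_\Omega\).
Let~\(U\) be the multiplicative unitary of~\(\hat G_\Omega\), acting on
\(H\otimes H\).  By \cite[Proposition~5.4]{DC}, there is an antiunitary
involution~\(\tilde J\) on~\(H\) such that
\begin{equation}
  \label{eq:DC}
  Z\defeq U\Omega=(\tilde J\otimes\hat J)\Gamma^*(J\otimes\hat J).
\end{equation}

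The cocycle defines a quantisation of~\(G\) with \(\mathcal H=H\) and
\(\mathcal L=H\otimes H\), namely,
\begin{equation}
  \label{eq:NT}
  \pi(x)\defeq Z(x\otimes1)Z^*,\qquad
  \mathcal W\defeq\{1\otimes\ket\xi\mid\xi\in H,\ \norm\xi=1\}.
\end{equation}
Neshveyev and Tuset define~\(A_\Omega\) as the \(\Cst\)-algebra
generated by \((\Id\otimes\nu\otimes\Id)\tilde\alpha(A)\) for
\(\nu\in\Bound(H)_*\).  Vector states span a dense subspace
of~\(\Bound(H)_*\).  So \(A_\Omega=A_\Qu\) and
\(\cmp A_\Omega=\cmp A_\Qu\), where we embed
\(\Mult(\Comp\otimes\cmp A)\) into \(\Mult(\Comp\otimes A)\).  For
Abelian~\(G\) and continuous~\(\Omega\), this is the deformation used
in~\cite{BM}, up to conventions; see \cite[Section~2]{BNS}
and~\cite{NT}.

For a unitary~\(T\) on \(H\otimes H\), let
\[
\Sl(T)\defeq
\bigl[(\bra\xi\otimes1)\,T\,(1\otimes\ket\eta)\bigm|\xi,\eta\in H\bigr]
\subseteq\Bound(H).
\]
Since~\(T\) is surjective, \([\Sl(T)H]=H\) and hence
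\([\Sl(T)\Comp]=\Comp\).  The space~\(\Sl(U)\) is a \(\Cst\)-algebra,
and~\(G_\Omega\) is called \emph{semi-regular} if
\(\Comp\subseteq\Sl(U)\) and \emph{regular} if \(\Comp=\Sl(U)\).  These
properties are invariant under duality; see \cite[Section~2]{BSV}.

The next lemma uses the pentagon calculus of Baaj and
Skandalis~\cite{BS93}.  Regularity properties of unitaries such
as~\(\Gamma\) are also studied in \cite{BC,NT}.

\begin{lemma}
  \label{lem:slices}
  \([\Sl(\Gamma)\Sl(U)]=\Sl(\Gamma)\) and
  \([\Sl(U)\Sl(\Gamma)]=\Sl(U)\).
\end{lemma}

\begin{proof}
  Suppose that five unitaries on \(H\otimes H\) satisfy
  \(P_{23}Q_{12}=R_{12}S_{13}T_{23}\).  The space \([\Sl(P)\Sl(Q)]\) is
  the closed span of the operators
  \((\bra\Xi\otimes1)P_{23}Q_{12}(1\otimes\ket\Theta)\) with
  \(\Xi,\Theta\in H\otimes H\).  We may absorb \(R\) into~\(\Xi\) and
  \(T\) into~\(\Theta\).  Hence \([\Sl(P)\Sl(Q)]=\Sl(S)\).

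  Now \(U^*(1\otimes y)U=\hat\Delta_\Omega(y)=\Gamma^*(1\otimes y)\Gamma\)
  for \(y\in L^\infty(\hat G)\).  We apply this to the first legs of
  \(\Gamma\) and~\(U\).  Using~\eqref{eq:pentagon} and
  \((\hat\Delta_\Omega\otimes\Id)(U)=U_{13}U_{23}\), we get
  \[
  \Gamma_{23}U_{12}=Z_{12}\Gamma_{13}\Gamma_{23},\qquad
  U_{23}\Gamma_{12}=\Gamma_{12}U_{13}U_{23}.
  \]
  The first paragraph turns these into the two claims.
\end{proof}

\begin{lemma}
  \label{lem:slices_local}
  The operators in \(1\otimes\hat J\Sl(\Gamma)\hat J\) are local for
  the representation~\(\pi\) in~\eqref{eq:NT}.
\end{lemma}

\begin{proof}
  Let \(\Gamma'\defeq(\hat J\otimes\hat J)\Gamma(\hat J\otimes\hat J)\),
  so that \(\Sl(\Gamma')=\hat J\Sl(\Gamma)\hat J\).
  Multiply~\eqref{eq:pentagon} by \(J\otimes\hat J\otimes\hat J\) on
  the left and by \(\tilde J\otimes\hat J\otimes\hat J\) on the right.
  By \eqref{eq:W2} and~\eqref{eq:DC}, the result is
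  \(\Gamma'_{23}Z_{12}^*=\hat W_{12}^*Z_{13}^*\Gamma'_{23}\).
  Equivalently, \(\Gamma'_{23}Z_{12}=Z_{13}\hat W_{12}\Gamma'_{23}\).
  Therefore,
  \[
  \Gamma'_{23}\,\pi(x)_{12}\,(\Gamma'_{23})^*
  =Z_{13}\Delta(x)_{21}Z_{13}^*
  =\bigl((\Id\otimes\pi)\Delta(x)\bigr)_{213}
  \]
  for \(x\in L^\infty(G)\).  Let~\(A\) be a \(G\)-\(\Cst\)-algebra and
  \(a\in\Mult(A)\).  Since
  \((\Delta\otimes\Id)\alpha=(\Id\otimes\alpha)\alpha\), we get the
  identity
  \[
  \Gamma'_{23}\,\tilde\alpha(a)_{124}-\tilde\alpha(a)_{134}\,\Gamma'_{23}
  =\bigl((\Id\otimes\tilde\alpha)D(a)\bigr)_{2134}\,\Gamma'_{23}
  \]
  on \(H\otimes H\otimes H\otimes A\).  Let \(\xi,\eta\in H\) and
  \(f\in\Cont_0(G)\).  Compose on the left with \(\bra{f^*\xi}\) in the
  second leg and on the right with~\(\ket\eta\) in the third leg.  With
  \(c\defeq(\bra{f^*\xi}\otimes1)\Gamma'(1\otimes\ket\eta)\), this gives
  \[
  \norm{(1\otimes c)\tilde\alpha(a)-\tilde\alpha(a)(1\otimes c)}
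  \le\norm\xi\,\norm\eta\,\norm{(f\otimes1)D(a)}.
  \]
  So \(1\otimes c\) is local.  Such operators~\(c\) span a dense
  subspace of~\(\Sl(\Gamma')\).
\end{proof}

\begin{theorem}
  \label{the:main}
  Let~\(G\) be a locally compact quantum group and let~\(\Omega\) be a
  dual cocycle on~\(G\) such that~\(G_\Omega\) is semi-regular.
  Let~\(G\) act on \(A\idealin\cmp A\) by translations.  Then
  \(A_\Omega\idealin\cmp A_\Omega\) is a noncommutative coarse space.
  The quantisation maps are mutually close coarse equivalences from
  \(A\idealin\cmp A\) to \(A_\Omega\idealin\cmp A_\Omega\).  In
  particular, \(\cmp A_\Omega/A_\Omega\cong\partial A\) canonically.
\end{theorem}

\begin{proof}
  Lemma~\ref{lem:slices} gives
  \(\Sl(\Gamma)=[\Sl(\Gamma)\Sl(U)]\supseteq[\Sl(\Gamma)\Comp]=\Comp\).
  So \(1\otimes\Comp\) consists of local operators by
  Lemma~\ref{lem:slices_local}.  It contains~\(wv^*\) for all
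  \(v,w\in\mathcal W\).  Thus Theorem~\ref{the:local} applies.
\end{proof}

\begin{example}
  Let~\(\hat G\) be any locally compact group.  Then
  \(\hat\Delta_\Omega=\hat\Delta\), so \(G_\Omega=G\) is regular.  Thus
  Theorem~\ref{the:main} holds for all Borel cocycles and for coactions
  of all locally compact groups.  The case of continuous cocycles on
  Abelian groups is the theorem of Banerjee and Meyer.
\end{example}

\begin{example}
  \label{exa:affine}
  Let \(R\neq0\) be a second countable, locally compact, commutative
  ring whose non-invertible elements form a null set for the additive
  Haar measure.  Then~\(R^\times\) has a free orbit of full measure
  in~\(R\).  Let \(G\defeq R^\times\ltimes\hat R\).  Bieliavsky, Gayral,
  Neshveyev and Tuset \cite[Sections 3--4]{BGNT} construct a dual
  cocycle~\(\Omega\) on~\(G\) such that~\(\hat G_\Omega\) is the
  bicrossed product of two copies of~\(R^\times\) in
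  \(R^\times\ltimes R\).  Baaj, Skandalis and Vaes~\cite{BSV} prove
  that this quantum group is never regular, and that it is semi-regular
  if and only if~\(R^\times\) is open in~\(R\).  So
  Theorem~\ref{the:main} applies to the \(ax+b\)-group over~\(\R\) or
  any other local field.
\end{example}

\section{Deformations that change the corona algebra}
\label{sec:sharp}

Now we show that Theorem~\ref{the:main} is optimal for amenable groups.
We do not assume that the coarse equivalence is given by a quantisation
map.  A single test space detects semi-regularity for all cocycles.

\begin{theorem}
  \label{the:amenable}
  Let~\(G\) be a second countable, amenable, locally compact group.
  There is a separable noncommutative coarse space \(A\idealin\cmp A\)
  with finite-dimensional corona algebra and an action of~\(G\) by
  translations such that the following are equivalent for any dual
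  cocycle~\(\Omega\) on~\(G\):
  \begin{enumerate}
  \item \label{en:am1} \(G_\Omega\) is semi-regular;
  \item \label{en:am2} whenever~\(G\) acts on \(B\idealin\cmp B\) by
    translations, \(B_\Omega\idealin\cmp B_\Omega\) is a noncommutative
    coarse space that is coarsely equivalent to \(B\idealin\cmp B\);
  \item \label{en:am3} the corona algebras of \(A\idealin\cmp A\) and
    \(A_\Omega\idealin\cmp A_\Omega\) have the same dimension.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By amenability, there are real-valued unit vectors \(\zeta_n\in H\)
  with \(\lambda_g\zeta_n-\zeta_n\to0\) uniformly on compact sets.  Let
  \(E\defeq\Comp(\CC e\oplus H)\) for an extra unit vector~\(e\), with
  the action \(\operatorname{Ad}(1\oplus\lambda)\).  The sequence
  \(a_n\defeq\ket{\zeta_n}\bra e\) in~\(E\) is almost invariant.  Build
  \(A\idealin\cmp A\) from it as in Lemma~\ref{lem:test}.  Then
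  \(A_\Omega\idealin\cmp A_\Omega\) is a noncommutative coarse space
  for any~\(\Omega\).  Since \(a=(a_n)\) is a partial isometry with
  \(a^2=0\), the classes of \(1,a,a^*,a^*a,aa^*\) span~\(\partial A\).

  Theorem~\ref{the:main} shows that \ref{en:am1} implies~\ref{en:am2},
  which clearly implies~\ref{en:am3}.  Assume~\ref{en:am3}.  Let
  \(\eta\in H\) be a unit vector, \(q\defeq\ket\eta\bra\eta\) and
  \(w\defeq1\otimes\ket{\hat J\eta}\).

  First we show that~\(\partial\varphi_w\) is multiplicative.  By
  Lemma~\ref{lem:back}, \(\psi\) induces a unital, completely positive
  map \(\partial\psi\colon\cmp A_\Omega/A_\Omega\to\Mult(A)/A\) with
  \(\partial\psi\,\partial\varphi_w(x)=x\) for \(x\in\partial A\).
  So~\(\partial\varphi_w\) is injective.  It is bijective
  by~\ref{en:am3}, and hence~\(\partial\psi\) is injective.  The
  Schwarz inequality gives
  \[
  x^*x=\partial\psi\bigl(\partial\varphi_w(x^*x)\bigr)
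  \ge\partial\psi\bigl(\partial\varphi_w(x)^*\partial\varphi_w(x)\bigr)
  \ge x^*x.
  \]
  Thus
  \(\partial\varphi_w(x^*x)=\partial\varphi_w(x)^*\partial\varphi_w(x)\)
  for all~\(x\), and~\(\partial\varphi_w\) is a \(^*\)-homomorphism by
  polarisation.

  By Lemma~\ref{lem:test}, the commutator of \(ww^*\) and
  \(\tilde\alpha(a_n)=Z_{12}\alpha(a_n)_{13}Z_{12}^*\) goes to~\(0\).
  So \(r\defeq Z^*ww^*Z\) satisfies
  \begin{equation}
    \label{eq:commute}
    \norm{r_{12}\alpha(a_n)_{13}-\alpha(a_n)_{13}r_{12}}\to0.
  \end{equation}
  The operator \(\alpha(a_n)\) restricts to the isometry
  \(s_n\colon H\cong H\otimes\CC e\to H\otimes H\) with
  \((s_n\xi)(g,h)=\xi(g)\zeta_n(gh)\).  Let
  \(m_n(y)\defeq s_n^*(y\otimes1)s_n\) for \(y\in\Bound(H)\).
  Multiplying~\eqref{eq:commute} by \(\alpha(a_n)_{13}^*\) on the left
  shows that \((m_n\otimes\Id)(r)\to r\) in norm.

  Let \(\delta(z)\defeq\Gamma(1\otimes z)\Gamma^*\in
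  L^\infty(\hat G)\mathbin{\bar\otimes}\Bound(H)\) for
  \(z\in\Bound(H)\).  Equation~\eqref{eq:DC} gives
  \(r=(J\otimes\hat J)\delta(q)(J\otimes\hat J)\).  Here~\(J\) is
  complex conjugation, and \(s_nJ=(J\otimes J)s_n\) because~\(\zeta_n\)
  is real.  Therefore,
  \begin{equation}
    \label{eq:multiplier}
    \norm{(m_n\otimes\Id)\delta(q)-\delta(q)}\to0.
  \end{equation}
  Let~\(\omega_n\) be the vector state of~\(\zeta_n\).  Then
  \(m_n(\lambda_t)=\omega_n(\lambda_t)\lambda_t\) for \(t\in G\).  Since
  \(\hat\Delta(\lambda_t)=\lambda_t\otimes\lambda_t\), the map~\(m_n\)
  restricts to \((\Id\otimes\omega_n)\hat\Delta\) on
  \(L^\infty(\hat G)\).  Equations \eqref{eq:W1}
  and~\eqref{eq:pentagon} imply
  \((\hat\Delta\otimes\Id)\delta(q)=\Gamma_{13}\delta(q)_{23}\Gamma_{13}^*\).
  So
  \[
  (m_n\otimes\Id)\delta(q)
  =\delta\bigl((\omega_n\otimes\Id)\delta(q)\bigr)=\delta(c_nc_n^*)
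  \]
  with
  \(c_n\defeq(\bra{\zeta_n}\otimes1)\Gamma(1\otimes\ket\eta)\in\Sl(\Gamma)\).
  Since~\(\delta\) is isometric, \eqref{eq:multiplier} says that
  \(c_nc_n^*\to q\) in norm.  The rank-one projection~\(q\) was
  arbitrary, so \(\Comp\subseteq[\Sl(\Gamma)\Sl(\Gamma)^*]\).  Now
  Lemma~\ref{lem:slices} gives
  \[
  \Comp=[\Sl(U)\Comp\Sl(U)^*]
  \subseteq[\Sl(U)\Sl(\Gamma)\Sl(\Gamma)^*\Sl(U)^*]
  =[\Sl(U)\Sl(U)^*]=\Sl(U).
  \]
  This is~\ref{en:am1}.
\end{proof}

\begin{corollary}
  There are a second countable, solvable, locally compact group~\(G\),
  a dual cocycle~\(\Omega\) on~\(G\), and an action of~\(G\) by
  translations on a separable noncommutative coarse space
  \(A\idealin\cmp A\) such that \(A_\Omega\idealin\cmp A_\Omega\) is a
  noncommutative coarse space that is not coarsely equivalent to
  \(A\idealin\cmp A\).
\end{corollary}

\begin{proof}
  Let~\(P\) be an infinite set of primes with
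  \(\sum_{p\in P}1/p<\infty\).  Let~\(R\) be the restricted product of
  the fields~\(\mathbb Q_p\) for \(p\in P\), relative
  to~\(\mathbb Z_p\).  Then~\(R^\times\) has full measure and empty
  interior in~\(R\), see~\cite{BSV}.  The group~\(G\) in
  Example~\ref{exa:affine} is solvable, hence amenable,
  and~\(G_\Omega\) is not semi-regular.  Apply
  Theorem~\ref{the:amenable}.
\end{proof}

\begin{remark}
  We do not know whether semi-regularity is necessary for non-amenable
  groups.  It is not necessary for all quantum groups.  Indeed, if
  \(\Omega=1\), then
  \(\tilde\alpha(a)=((\Id\otimes\alpha)\alpha(a))_{213}\).  So
  \(1\otimes\Comp\) is local by the definition of almost invariance,
  whether or not~\(G\) is semi-regular.  In this generality, the exact
  criterion for the quantisation maps is the one in Theorems
  \ref{the:local} and~\ref{the:local_converse}.  The deformations of
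  Bieliavsky and Gayral mentioned in \cite[Section~3]{BM} come from
  cocycles that are only coisometric (see~\cite{BGNT}), so
  Theorem~\ref{the:main} makes no claim about them.
\end{remark}

\section{Coarse maps between metric spaces}
\label{sec:metric}

Let \(X\) and~\(Y\) be unbounded proper metric spaces.  We compactify
\(\Cont_0(Y)\) by the algebra \(\Cont(\cmp Y)\) of \emph{slowly
oscillating} functions.  These are the bounded continuous
functions~\(h\) with \(\sup_{d(y,y')\le R}\abs{h(y)-h(y')}\to0\) for
\(y\to\infty\) and each \(R>0\).  We treat~\(X\) in the same way.  A map
\(F\colon X\to Y\) is an \emph{ordinary coarse map} if preimages of
bounded sets are bounded and \(d(Fx,Fx')\) stays bounded whenever
\(d(x,x')\) does.  For functions that need not be continuous, we write
\(f_1\sim f_2\) if \(f_1-f_2\) vanishes at infinity.

\begin{definition}
  A noncommutative coarse map \(\varphi\colon\Cont_0(Y)\to\Cont_0(X)\)
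  is \emph{classical} if there is an ordinary coarse map
  \(F\colon X\to Y\) with \(\varphi(h)\sim h\circ F\) for all
  \(h\in\Cont(\cmp Y)\).
\end{definition}

Equivalently, \(\varphi\) is close to the map associated to~\(F\) in
\cite[Section~6]{BM}.  As explained there, any noncommutative coarse
map has the form \(\varphi(h)(x)=\mu_x(h)=\int h\,\mathrm d\mu_x\) with
probability measures~\(\mu_x\) on~\(Y\).  They have the following
properties:
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item \label{M1} if \(L\subseteq Y\) is compact, then \(\mu_x(L)\to0\)
  for \(x\to\infty\);
\item \label{M2} if \(K\subseteq X\) is compact and \(\varepsilon>0\),
  then there is a compact subset \(L\subseteq Y\) with
  \(\mu_x(L)>1-\varepsilon\) for all \(x\in K\);
\item \label{M3} if \(h\in\Cont(\cmp Y)\), then the variance
  \(\mu_x(\abs h^2)-\abs{\mu_x(h)}^2\) goes to~\(0\) for
  \(x\to\infty\).
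\end{enumerate}
These express that \(\varphi(\Cont_0(Y))\subseteq\Cont_0(X)\),
that~\(\varphi\) is nondegenerate, and that~\(\partial\varphi\) is
multiplicative.  To exploit~\ref{M3}, we need enough slowly oscillating
functions.  A sequence of subsets \emph{goes to infinity} if any
bounded set meets only finitely many of them.

\begin{lemma}
  \label{lem:bumps}
  Let \(S_n\neq\emptyset\) and~\(T_n\) be bounded subsets of~\(Y\) that
  go to infinity, and let \(d(S_n,T_n)\ge r_n\to\infty\).  There are an
  infinite set \(I\subseteq\N\) and a slowly oscillating function
  \(h\colon Y\to[0,1]\) with \(h|_{S_n}=1\) and \(h|_{T_n}=0\) for
  \(n\in I\).  Moreover, \(\{h\neq0\}=\bigcup_{n\in I}O_n\) with open
  sets \(O_n\subseteq\{y\mid d(y,S_n)<r_n\}\) such that
  \(d(O_m,O_n)\ge\max\{m,n\}\) for \(m\neq n\).
\end{lemma}

\begin{proof}
  Decrease~\(r_n\), keeping \(r_n\to\infty\), so that the sets
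  \(O_n\defeq\{y\mid d(y,S_n)<r_n\}\) go to infinity.  Choose~\(I\)
  recursively so that \(r_n\ge1\) and
  \(d(O_m\cup T_m,O_n\cup T_n)\ge\max\{m,n\}\) for distinct
  \(m,n\in I\).  Let
  \(h(y)\defeq\sup_{n\in I}\max\{0,1-d(y,S_n)/r_n\}\).  For each~\(N\),
  this agrees outside a bounded set with the supremum over \(n\ge N\),
  which is Lipschitz with constant \(\sup_{n\in I,\,n\ge N}1/r_n\).
  So~\(h\) oscillates slowly.
\end{proof}

For singletons, this gives a familiar criterion (compare
\cite[Proposition~2.47]{Roe}).  If \(y_n,y_n'\to\infty\), then
\begin{equation}
  \label{eq:parallel}
  \sup_nd(y_n,y_n')<\infty\iff
  h(y_n)-h(y_n')\to0\text{ for all }h\in\Cont(\cmp Y).
\end{equation}

\begin{definition}
  A sequence~\((\mu_n)\) of probability measures on~\(Y\) is
  \emph{concentrated} if for each \(\varepsilon>0\) there is \(R>0\)
  such that \(d(S,T)\le R\) for all~\(n\) and all Borel sets \(S,T\)
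  with \(\mu_n(S),\mu_n(T)\ge\varepsilon\).  It is \emph{diffuse} if
  \(\sup_{y\in Y}\mu_n(B(y,R))\to0\) for each \(R>0\).
\end{definition}

\begin{lemma}
  \label{lem:concentration}
  Assume \(\mu_n(L)\to0\) for all compact \(L\subseteq Y\).
  Then~\((\mu_n)\) is concentrated if and only if the
  \(\mu_n\)-variance of each \(h\in\Cont(\cmp Y)\) goes to~\(0\).
\end{lemma}

\begin{proof}
  Suppose that~\((\mu_n)\) is not concentrated.  There are
  \(\varepsilon>0\), indices~\(n_k\) and sets \(S_k,T_k\) of
  \(\mu_{n_k}\)-measure at least~\(\varepsilon\) with \(d(S_k,T_k)>k\).
  Each single measure is tight, so \(n_k\to\infty\).  Intersecting with
  suitable annuli, we make \(S_k\) and~\(T_k\) bounded and let them go
  to infinity, while their measures remain at least~\(\varepsilon/2\)
  for large~\(k\).  The function from Lemma~\ref{lem:bumps} then has
  variance at least~\(\varepsilon/8\) infinitely often.

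  Conversely, let~\((\mu_n)\) be concentrated.  We may assume~\(h\) to
  be real.  Let~\(t_n\) be a \(\mu_n\)-median of~\(h\), let \(\tau>0\),
  and choose~\(R\) for a given \(\varepsilon\in(0,1/4)\).  There is a
  compact set~\(L\) such that \(\{h\le t_n\}\setminus L\) and
  \(\{h\ge t_n+\tau\}\setminus L\) have distance at least \(R+1\) for
  all~\(n\).  For large~\(n\), the first set has measure at
  least~\(\varepsilon\), so the second one does not.  Thus
  \(\mu_n\{h\ge t_n+\tau\}\to0\).  The same argument applies to~\(-h\).
  Since~\(h\) is bounded, \(\mu_n(\abs{h-t_n}^2)\to0\).
\end{proof}

In particular, \((\mu_{x_n})\) is concentrated for any noncommutative
coarse map and any sequence \(x_n\to\infty\).

\begin{lemma}
  \label{lem:centre}
  Let \(R,\varepsilon>0\) and \(x_n\to\infty\).  If
  \(\mu_{x_n}(B(y_n,R))\ge\varepsilon\) for all~\(n\), then
  \(y_n\to\infty\) and \(\varphi(h)(x_n)-h(y_n)\to0\) for all
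  \(h\in\Cont(\cmp Y)\).
\end{lemma}

\begin{proof}
  The first claim follows from~\ref{M1}.  By~\ref{M3} and Chebyshev's
  inequality, there are \(y_n'\in B(y_n,R)\) with
  \(h(y_n')-\mu_{x_n}(h)\to0\).  And \(h(y_n')-h(y_n)\to0\) by slow
  oscillation.
\end{proof}

\begin{theorem}
  \label{the:full}
  The following are equivalent for an unbounded proper metric
  space~\(Y\):
  \begin{enumerate}
  \item \label{en:full1} for every~\(X\), all noncommutative coarse
    maps \(\Cont_0(Y)\to\Cont_0(X)\) are classical;
  \item \label{en:full2} no sequence of probability measures on~\(Y\)
    is both concentrated and diffuse.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let~\((\mu_n)\) be concentrated and diffuse.  Let
  \(X\defeq\{n^2\mid n\in\N\}\subseteq\R\), so that
  \(\Cont(\cmp X)=\ell^\infty(X)\).  The formula
  \(\varphi(h)(n^2)\defeq\mu_n(h)\) defines a nondegenerate completely
  positive map \(\Cont_0(Y)\to\Cont_0(X)\).  It is a noncommutative
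  coarse map by Lemma~\ref{lem:concentration} and polarisation.  Let
  \(y_n\to\infty\) be any sequence in~\(Y\).  By diffuseness, there are
  bounded Borel sets~\(T_n\) going to infinity with
  \(d(y_n,T_n)\to\infty\) and \(\mu_n(T_n)\ge1/2\) for large~\(n\).
  Lemma~\ref{lem:bumps} gives \(h\in\Cont(\cmp Y)\) with \(h(y_n)=1\)
  and \(\mu_n(h)\le1/2\) infinitely often.  So~\(\varphi\) is not
  classical.

  Conversely, assume~\ref{en:full2} and let~\(\varphi\) be a
  noncommutative coarse map.  There cannot be a sequence
  \(x_n\to\infty\) with \(\mu_{x_n}(B(y,n))<1/n\) for all \(y\in Y\),
  because \((\mu_{x_n})\) would be concentrated and diffuse.  So there
  are \(R,\varepsilon>0\) and a map \(F\colon X\to Y\) with
  \(\mu_x(B(Fx,R))\ge\varepsilon\) for all~\(x\) outside a bounded set.
  We take~\(F\) constant on that set.  Lemma~\ref{lem:centre} shows
  that preimages of bounded sets are bounded and that
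  \(\varphi(h)\sim h\circ F\).  By~\ref{M2}, \(F\) maps bounded sets to
  bounded sets.  Suppose that \(d(x_n,x_n')\) is bounded and
  \(d(Fx_n,Fx_n')\to\infty\).  Then \(x_n\), \(x_n'\) and their images
  go to infinity.  Since \(\varphi(h)\) oscillates slowly,
  \(h(Fx_n)-h(Fx_n')\to0\) for all \(h\in\Cont(\cmp Y)\).  This
  contradicts~\eqref{eq:parallel}.  So~\(F\) is an ordinary coarse map.
\end{proof}

\begin{example}
  Let \(Y=\bigsqcup Y_n\) be a coarse disjoint union of expander graphs
  of bounded degree, and let~\(\mu_n\) be the uniform distribution
  on~\(Y_n\).  This sequence is diffuse because \(\abs{Y_n}\to\infty\).
  It is concentrated because the neighbourhoods of a subset grow by a
  fixed factor in each step until they fill more than half of~\(Y_n\).
  So averaging over the graphs~\(Y_n\) is a noncommutative coarse map
  that is not classical.  This answers the question at the end of
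  \cite[Section~6]{BM} negatively.
\end{example}

\begin{remark}
  Let~\(Y\) be discrete with bounded geometry.  Given a concentrated,
  diffuse sequence, we may pass to a subsequence and condition on sets
  of measure at least~\(1/2\) to make the supports finite and far
  apart.  The sequence stays concentrated and diffuse.  So, for
  each~\(\varepsilon\), a neighbourhood of fixed radius of any set of
  measure at least~\(\varepsilon\) has measure above~\(3/4\).  Thus we
  get a sparse subspace of ghostly measured asymptotic expanders
  as in~\cite{LSZ}.  Conversely, such a subspace gives a concentrated,
  diffuse sequence by the argument in the example.  It is shown
  in~\cite{LSZ} that there is no such subspace if~\(Y\) embeds coarsely
  into an \(L^p\)-space with \(1\le p<\infty\).  Then all
  noncommutative coarse maps defined on \(\Cont_0(Y)\) are classical.
\end{remark}

The extra maps never produce extra equivalences:

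\begin{theorem}
  \label{the:rigid}
  Let \(X\) and~\(Y\) be unbounded proper metric spaces and let
  \(\varphi\colon\Cont_0(Y)\to\Cont_0(X)\) be a noncommutative coarse
  map.  If~\(\partial\varphi\) is bijective, then there is an ordinary
  coarse equivalence \(F\colon X\to Y\) with \(\varphi(h)\sim h\circ F\)
  for all \(h\in\Cont(\cmp Y)\).
\end{theorem}

\begin{proof}
  We are going to construct the inverse of~\(F\).  We claim that there
  are \(R>0\) and a map \(\Phi\colon Y\to X\) with
  \begin{equation}
    \label{eq:inverse}
    \mu_{\Phi(y)}(B(y,R))\ge1/4\qquad\text{for all }y\in Y.
  \end{equation}
  Otherwise, there are \(y_n\in Y\) with \(\mu_x(B(y_n,n))<1/4\) for
  all \(x\in X\).  This forces \(y_n\to\infty\).  Apply
  Lemma~\ref{lem:bumps} with \(S_n=\{y_n\}\), \(T_n=\emptyset\) and
  \(r_n=n\).  The resulting function~\(h\) has norm~\(1\) in the corona
  algebra.  Since~\(\partial\varphi\) is isometric, there are
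  \(x_k\to\infty\) with \(\mu_{x_k}(h)>3/4\).  So the sets~\(O_n\) for
  \(n\in I\) have total \(\mu_{x_k}\)-measure above~\(3/4\), while each
  has measure below~\(1/4\).  Let~\(N_k\) be minimal such that
  \(\bigcup_{n\le N_k}O_n\) has measure at least~\(1/4\).  Its measure
  is below~\(1/2\), so \(\bigcup_{n>N_k}O_n\) has measure at
  least~\(1/4\) as well.  These two sets have distance at
  least~\(N_k\), and \(N_k\to\infty\) by~\ref{M1}.  Thus
  \((\mu_{x_k})\) is not concentrated, contrary to
  Lemma~\ref{lem:concentration}.  This proves the claim.

  By \eqref{eq:inverse}, \ref{M1} and~\ref{M2}, a subset of~\(Y\) is
  bounded if and only if its image under~\(\Phi\) is bounded.
  Lemma~\ref{lem:centre} gives
  \begin{equation}
    \label{eq:section}
    \varphi(h)\circ\Phi\sim h\qquad\text{for all }h\in\Cont(\cmp Y).
  \end{equation}
  Since~\(\partial\varphi\) is surjective, any \(f\in\Cont(\cmp X)\)
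  satisfies \(f\sim\varphi(h)\) for some~\(h\).  Let
  \(y_n,y_n'\to\infty\).  Equation~\eqref{eq:section} and the
  criterion~\eqref{eq:parallel} for \(X\) and~\(Y\) show that
  \(d(y_n,y_n')\) is bounded if and only if \(d(\Phi y_n,\Phi y_n')\)
  is.  The same holds if one of the two sequences is bounded, because
  then both conditions say that the other one is bounded.  Passing to
  subsequences, we get this equivalence for all pairs of sequences.
  So~\(\Phi\) is a coarse embedding.

  Suppose that there are \(x_n\in X\) with \(d(x_n,\Phi(Y))\ge n\).
  Lemma~\ref{lem:bumps} gives
  \(f\in\Cont(\cmp X)\setminus\Cont_0(X)\) with \(f\circ\Phi=0\).
  Write \(f\sim\varphi(h)\).  Then \(h\sim0\) by~\eqref{eq:section},
  and hence \(f\sim0\), which is absurd.  So~\(\Phi\) is a coarse
  equivalence.  A coarse inverse~\(F\) of~\(\Phi\) satisfies
  \(h\circ F\sim\varphi(h)\circ\Phi\circ F\sim\varphi(h)\).
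\end{proof}

\begin{corollary}
  For \(j=1,2\), let a locally compact quantum group~\(G_j\) act by
  translations on \(\Cont_0(X_j)\idealin\Cont(\cmp{X_j})\) for an
  unbounded proper metric space~\(X_j\).  Let~\(\Omega_j\) be a dual
  cocycle such that \((G_j)_{\Omega_j}\) is semi-regular.  The
  deformations \(\Cont_0(X_1)_{\Omega_1}\) and
  \(\Cont_0(X_2)_{\Omega_2}\) are coarsely equivalent if and only if
  \(X_1\) and~\(X_2\) are coarsely equivalent in the ordinary sense.
\end{corollary}

\begin{proof}
  Theorem~\ref{the:main} reduces this to the undeformed algebras.  An
  ordinary coarse equivalence gives a noncommutative one by
  \cite[Section~6]{BM}.  Theorem~\ref{the:rigid} gives the converse.
\end{proof}

\end{document}
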